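\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$ for large antichains\\ and wide chain compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poset Ramsey number $R(P,Q_n)$ is the least $N$ for which every blue/red coloring of the Boolean lattice $Q_N$ has a blue induced copy of $P$ or a red induced copy of $Q_n$.
For the antichain $A_t$, Winter proved that $R(A_t,Q_n)=n+3$ whenever $3\le t\le\log\log n$.

We extend this identity to $t\le \log n/\big(17(\log\log n)^2\big)$ and show that it fails for $t\ge 82\log(n+3)$.
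For all $n,t\ge2$ we determine $R(A_t,Q_n)-n$ up to an absolute constant factor: it is $\Theta\big(\log(2+t/\log n)\big)$.
We also prove that every parallel composition $P$ of chains with height $h$ satisfies $R(P,Q_n)\le n+2h+1$ for large $n$, whatever its width, and that this bound is attained for every $h$.
\end{abstract}

\section{Introduction}
\subsection{Basic setting and background}

All posets in this paper are finite, and their elements are called \textit{vertices}.
A \textit{copy} of a poset $P$ in a poset $Q$ is an induced subposet of $Q$ isomorphic to $P$.
For a set $X$, we write $\QQ(X)$ for the family of all subsets of $X$ ordered by inclusion. The \textit{Boolean lattice} $Q_n$ is $\QQ([n])$, where $[n]=\{1,\dots,n\}$.
Following Axenovich and Walzer \cite{AW}, the \textit{poset Ramsey number} $R(P,Q)$ is the least $N$ such that, however the vertices of $Q_N$ are colored blue and red, some copy of $P$ is entirely blue or some copy of $Q$ is entirely red.
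We use `$\log$' for the binary and `$\ln$' for the natural logarithm.

The diagonal number $R(Q_n,Q_n)$ is at most quadratic, see Axenovich and Winter \cite{Diag}, and was recently shown to be superlinear by Gajdzica, Hodor, and Micek \cite{GHM}.
In the off-diagonal setting, Axenovich and Winter \cite{QnV} found a dichotomy.
Call $P$ \textit{trivial}, or a \textit{chain composition}, if it consists of chains which are \textit{parallel}, i.e.\ vertices from different chains are incomparable.
For fixed $P$, the difference $R(P,Q_n)-n$ is bounded if $P$ is trivial, and is $\Omega(n/\log n)$ otherwise.
Here we study the size of this difference for trivial posets.

\subsection{Summary of known results}

Let $C_h$ be the chain on $h$ vertices, let $\ell\cdot C_h$ consist of $\ell$ parallel copies of $C_h$, and let $A_t=t\cdot C_1$ be the \textit{antichain} on $t$ vertices.
The \textit{height} of a poset is the size of its largest chain.
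The \textit{Sperner number} $\alpha(\ell)$ is the least $s$ with $\binom{s}{\lfloor s/2\rfloor}\ge\ell$.
Walzer's bound for parallel compositions \cite{Walzer}, combined with the identity $R(C_h,Q_n)=n+h-1$, gives the following; see \cite[Section~1]{W}.

\begin{theorem}[\cite{Walzer}]\label{thm:walzer}
For all $n,h\ge1$ and $\ell\ge2$, \ $R(\ell\cdot C_h,Q_n)\le n+h-1+\alpha(\ell)$.
\end{theorem}

Winter \cite{W} found the exact value for two parallel chains and for a family of compositions of three chains, and left the general case open. For antichains he proved the following.

\begin{theorem}[\cite{W}]\label{thm:winter}
If $3\le t\le\log\log n$, then $R(A_t,Q_n)=n+3$. If $t\ge n+4$, then $R(A_t,Q_n)\ge n+4$. For all $n\ge3$ and $t\ge2$,
$$\frac{2\log t}{3+\log n}\le R(A_t,Q_n)-n\le \log t+\frac{\log\log t}{2}+2 .$$
\end{theorem}

To our knowledge these are the best previous bounds, see also the thesis \cite{Thesis}.
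They place the first $t$ with $R(A_t,Q_n)>n+3$ anywhere between $\log\log n$ and $n+4$. The two general bounds differ by a factor of order $\log n$.

\subsection{New results}

Our first result extends the range of the exact value almost exponentially.

\begin{theorem}\label{thm:exact}
If $t\ge3$ and $17\,t\log^2t\le\log n$, then $R(A_t,Q_n)=n+3$. In particular, this holds for
$$3\le t\le\frac{\log n}{17(\log\log n)^2}.$$
\end{theorem}

The proof in \cite{W} covers the blue vertices by $t-1$ chains, views these as linear orderings of the ground set, and finds three elements of which one is never the last.
That argument cannot pass the order $\log\log n$, since Spencer \cite{Spencer} showed that $O(\log\log n)$ orderings can make each element of each triple the last one.
We start from the same covering, but we also use the inclusions between vertices of different chains. We record them in a digraph and control it by counting spanning trees.

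The next theorem covers all values of $t$.

\begin{theorem}\label{thm:all}
Let $n,t\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $k\ge0$ and $t\le\binom{k}{\lfloor k/2\rfloor}\lfloor\log(n+4)\rfloor$, then $R(A_t,Q_n)\le n+k+4$.
\item If $k\ge1$ and $t>\sqrt k\,(3e/2)^k\ln(n+k)$, then $R(A_t,Q_n)\ge n+k+1$.
\end{enumerate}
\end{theorem}

\noindent With $k=3$, part (ii) gives $R(A_t,Q_n)\ge n+4$ for $t\ge82\log(n+3)$. So the range in Theorem~\ref{thm:exact} is optimal up to a factor $O\big((\log\log n)^2\big)$.
For every fixed $k\ge4$, the largest $t$ with $R(A_t,Q_n)\le n+k$ is $\Theta(\log n)$.

\begin{corollary}\label{cor:order}
For all $n,t\ge2$, with absolute implied constants,
$$R(A_t,Q_n)=n+\Theta\left(\log\Big(2+\frac{t}{\log n}\Big)\right).$$
More precisely, as $x=t/\log n\to\infty$,
$$0.49\log x\le R(A_t,Q_n)-n\le\big(1+o(1)\big)\log x.$$
\end{corollary}

Antichains are the trivial posets of height $1$. For them, Theorem \ref{thm:winter} says that the width does not matter once $n$ is large. We show that the same holds for every height.

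\begin{theorem}\label{thm:height}
Let $P$ be a trivial poset of height $h$. Then for sufficiently large $n$,
$$R(P,Q_n)\le n+2h+1.$$
\end{theorem}

\begin{theorem}\label{thm:chains}
Let $h,\ell\ge2$ and $b=\binom{h+1}{\lfloor (h+1)/2\rfloor}$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell\le b$, then $R(\ell\cdot C_h,Q_n)=n+h-1+\alpha(\ell)$ for every $n$.
\item If $\ell>b$, then $R(\ell\cdot C_h,Q_n)\in\{n+2h,\ n+2h+1\}$ for sufficiently large $n$.
\item If $\ell\ge 2^{h+8}h$, then $R(\ell\cdot C_h,Q_n)=n+2h+1$ for sufficiently large $n$.
\end{enumerate}
\end{theorem}

\noindent Thus Theorem \ref{thm:height} is best possible for every height.

Section \ref{sec:prelim} lists the tools we cite. Section \ref{sec:antichain} treats antichains, and Section~\ref{sec:chains} treats chain compositions. Section \ref{sec:open} describes the gaps that remain.

\section{Preliminaries}\label{sec:prelim}

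\subsection{Poset notation and classic results}

\textit{Layer} $i$ of $Q_N$ consists of the sets of size $i$.
Every chain in $Q_N$ extends to a maximal chain, and a maximal chain consists of the initial segments of a linear ordering of $[N]$.
Hence Dilworth's theorem takes the following form.

\begin{theorem}[Dilworth \cite{Dil}]\label{thm:dil}
If a coloring of $Q_N$ has no blue copy of $A_t$, then there are $t-1$ linear orderings of $[N]$ such that each blue vertex is an initial segment of one of them.
\end{theorem}

The symmetric chain decomposition of de Bruijn, Tengbergen, and Kruyswijk \cite{BEK} has the following consequence, which is also used in \cite{W}.

\begin{theorem}[\cite{BEK}]\label{thm:scd}
For $r\le K/2$, the subsets of $[K]$ of size at most $r$ or at least $K-r$ can be covered by $\binom Kr$ chains.
\end{theorem}

We also need the set-pair inequality of Bollob\'as \cite{Bol}, in the form applied to parallel chains by Griggs, Stahl, and Trotter \cite{GST}.

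\begin{theorem}[\cite{Bol}]\label{thm:bol}
Consider $\ell$ parallel chains in $\QQ(\Omega)$. If the minimum $A$ and the maximum $B$ of each chain satisfy $|A|+|\Omega\setminus B|\le s$, then $\ell\le\binom{s}{\lfloor s/2\rfloor}$.
\end{theorem}

\subsection{Red Boolean lattices and blue chains}

The first lemma below is implicit in work of Gr\'osz, Methuku, and Tompkins \cite{GMT}, and a proof is given in \cite{W}. The second is due to Axenovich and Walzer.

\begin{lemma}[\cite{GMT}, Chain Lemma]\label{lem:chain}
Suppose that a coloring of $Q_{n+k}$ has no red copy of $Q_n$, and let $y_1,\dots,y_k\in[n+k]$ be distinct.
Then there are blue vertices $Z_0\subset\dots\subset Z_k$ with $Z_i\cap\{y_1,\dots,y_k\}=\{y_1,\dots,y_i\}$ for every $i$.
\end{lemma}

\begin{lemma}[\cite{AW}]\label{lem:embed}
For every copy $Q'$ of $Q_n$ in $Q_N$ there are an $n$-element set $X\subseteq[N]$ and an isomorphism $\phi\colon\QQ(X)\to Q'$ such that $\phi(A)\cap X=A$ for every $A\subseteq X$.
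\end{lemma}

\section{Bounds on $R(A_t,Q_n)$}\label{sec:antichain}

\subsection{Counting cuts}

Let $G$ be a loopless digraph on $[w]$. Components and spanning trees refer to the underlying multigraph, in which two opposite arcs are parallel edges.
A \textit{maximal forest} consists of one spanning tree in each component.
Let $\tau(G)$ be the number of maximal forests, let $\rho(G)$ be the number of edges in each of them, and put
$$\Psi(G)=2^{\rho(G)}\tau(G)\ge1.$$
A \textit{cut} is a pair $(K,S)$, where $K$ is the vertex set of a component and $\varnothing\neq S\subsetneq K$.
We write $G_{K,S}$ for the digraph obtained by deleting all arcs that go from $S$ to $K\setminus S$.

The next lemma says that only few cuts have a small effect on $\Psi$. Counting cuts by their crossings with spanning trees is an idea familiar from Karger's work \cite{Karger}.

\begin{lemma}\label{lem:cuts}
One can assign a weight $\lambda(K,S)>0$ to each cut of $G$ such that
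\begin{enumerate}[label=(\roman*)]
\item $\sum_{(K,S)}(5w)^{-\lambda(K,S)}\le\frac12$, and
\item $\min\big\{\Psi(G_{K,S}),\Psi(G_{K,K\setminus S})\big\}\le e^{-\lambda(K,S)/4}\,\Psi(G)$ for every cut $(K,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a component $K$, let $T$ be a uniformly random spanning tree of $G[K]$. Let $\partial S$ be the set of arcs joining $S$ and $K\setminus S$ in either direction, and define
$$\lambda(K,S)=\EE\,|T\cap\partial S|\ge1.$$

Put $x=1/(5w)$. For a fixed tree $T$, every non-empty set of its edges equals $T\cap\partial S$ for exactly two sets $S$. By Jensen's inequality,
$$\sum_{\varnothing\ne S\subsetneq K}x^{\lambda(K,S)}\le\EE\sum_{\varnothing\ne S\subsetneq K}x^{|T\cap\partial S|}=2\big((1+x)^{|K|-1}-1\big).$$
Summing over all components gives at most $2\big((1+x)^w-1\big)\le2(e^{1/5}-1)<\frac12$. This proves (i).

For (ii), fix a cut $(K,S)$. The arcs of $\partial S$ come in two directions. For one of them, the set $D$ of arcs in that direction has $\mu:=\EE\,|T\cap D|\ge\lambda(K,S)/2$.
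Let $r=\rho(G)-\rho(G-D)$.
Every maximal forest of $G[K]-D$ extends to a spanning tree of $G[K]$ by adding exactly $r$ arcs of $D$, and distinct forests give distinct trees. Therefore
$$\frac{\Psi(G-D)}{\Psi(G)}\le2^{-r}\Pr\big(|T\cap D|=r\big)\le f(1/2),\qquad\text{where } f(y)=\EE\,y^{|T\cap D|}.$$
By the weighted matrix-tree theorem, $f(y)=\det(L_0+yL_1)/\det(L_0+L_1)$. Here $L_0$ and $L_1$ are the Laplacians of $G[K]-D$ and of $D$ on the vertex set $K$, with the same row and column removed.
For $y>0$ the matrix $L_0+yL_1$ is positive definite, so $\ln f$ is concave on $(0,\infty)$.
As $f(1)=1$ and $f'(1)=\mu$, we get $\ln f(1/2)\le-\mu/2\le-\lambda(K,S)/4$.
\end{proof}

\subsection{Links between linear orderings}

Let $<_1,\dots,<_w$ be linear orderings of $[N]$, and let $a,b\in[N]$ be distinct.
A pair $(i,j)\in[w]^2$, possibly with $i=j$, is a \textit{link} for $(a,b)$ if every $z$ with $z<_ia$ satisfies $z<_jb$.

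\begin{lemma}\label{lem:links}
Suppose that for all distinct $a,b,c\in[N]$ there is a link $(i,j)$ for $(a,b)$ such that $a<_ic$ and $c<_jb$. Then
$$N\le2^{w+2}(4w)^{4w\ln(5w)}.$$
\end{lemma}

If only links with $i=j$ were allowed, this would be the known exponential bound for completely scrambling permutations, see F\"uredi \cite{Furedi}. Claim 1 below is the standard argument for that case.

\begin{proof}
We say that a digraph $G$ on $[w]$ \textit{controls} a set $U\subseteq[N]$ if, for all distinct $a,b\in U$, every link $(i,j)$ for $(a,b)$ with $i\ne j$ is an arc of $G$.
Let $\gamma=4\ln(5w)$. We show by induction on the number of arcs that
\begin{equation}\label{eq:ind}
|U|\le2^{w+2}\,\Psi(G)^\gamma\qquad\text{whenever $G$ controls $U$.}
\end{equation}
This suffices, since the complete digraph controls $[N]$ and has $\Psi=4^{w-1}w^{w-2}\le(4w)^w$ by Cayley's formula.

Let $G$ control a non-empty set $U$. For distinct $c,a\in U$, define
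$$\sigma(c,a)=\{i\in[w]:c<_ia\}.$$
Note that $\sigma(a,c)=[w]\setminus\sigma(c,a)$.
For each ordered pair $(c,a)$, either $\sigma(c,a)$ is a union of components of $G$, or $\sigma(c,a)\cap K=S$ for some cut $(K,S)$. We count both kinds of pairs.
\\

\textbf{Claim 1:} For each $c\in U$, there are at most $2^w$ elements $a\in U\setminus\{c\}$ for which $\sigma(c,a)$ is a union of components.\\
\textit{Proof of Claim 1:}
Otherwise there are distinct $a,b\in U\setminus\{c\}$ with $\sigma(c,a)=\sigma(c,b)=S$, where $S$ is a union of components.
Take a link $(i,j)$ for $(a,b)$ with $a<_ic$ and $c<_jb$. Then $i\notin S$ and $j\in S$.
In particular $i\ne j$, so $(i,j)$ is an arc of $G$ between different components, a contradiction.
\\

\textbf{Claim 2:} For each cut $(K,S)$, the number of pairs $(c,a)$ with $\sigma(c,a)\cap K=S$ is at most $|U|\cdot2^{w+2}\Psi(G)^\gamma(5w)^{-\lambda(K,S)}$.\\
\textit{Proof of Claim 2:}
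Interchanging $c$ and $a$ shows that the cuts $(K,S)$ and $(K,K\setminus S)$ have the same number of such pairs. By definition they also have the same weight.
By Lemma~\ref{lem:cuts}(ii), we may therefore assume that $\Psi(G_{K,S})\le e^{-\lambda(K,S)/4}\Psi(G)$. In particular, $G_{K,S}$ has fewer arcs than $G$.

Fix $c\in U$, and let $U_c$ be the set of all $a\in U\setminus\{c\}$ with $\sigma(c,a)\cap K=S$.
If $a,b\in U_c$, $i\in S$, and $j\in K\setminus S$, then $c<_ia$ and $b<_jc$. So $(i,j)$ is not a link for $(a,b)$.
Hence $G_{K,S}$ controls $U_c$, and the induction hypothesis gives
$$|U_c|\le2^{w+2}\Psi(G)^\gamma e^{-\gamma\lambda(K,S)/4}=2^{w+2}\Psi(G)^\gamma(5w)^{-\lambda(K,S)}.$$
Summing over $c$ proves the claim.
\\

The two claims and Lemma \ref{lem:cuts}(i) yield
$$|U|(|U|-1)\le|U|\cdot2^w+|U|\cdot2^{w+1}\Psi(G)^\gamma.$$
Since $\Psi(G)\ge1$, this implies \eqref{eq:ind}. If $G$ has no arcs, there are no cuts and only Claim 1 is used, so the base case is included.
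\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:winter} gives $R(A_t,Q_n)\ge R(A_3,Q_n)=n+3$.

For the upper bound, let $N=n+3$, and assume that some coloring of $Q_N$ has neither a blue copy of $A_t$ nor a red copy of $Q_n$.
Let $<_1,\dots,<_w$, with $w=t-1$, be the orderings from Theorem \ref{thm:dil}.

Let $a,b,c\in[N]$ be distinct. Lemma \ref{lem:chain}, applied to the sequence $(a,c,b)$, gives blue vertices $Z_1\subset Z_2$ with
$$a\in Z_1,\qquad c\in Z_2\setminus Z_1,\qquad b\notin Z_2.$$
Say that $Z_1$ is an initial segment of $<_i$ and $Z_2$ is an initial segment of $<_j$. Then $a<_ic$ and $c<_jb$.
Moreover, every $z<_ia$ lies in $Z_1\subset Z_2$ and so satisfies $z<_jb$. Thus $(i,j)$ is a link for $(a,b)$.

Hence Lemma \ref{lem:links} applies. For $t\ge3$ we have $\ln(5w)\le1.71\log t$, $\log(4w)\le2.27\log t$, and $w+2\le t\log^2t$. It follows that
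$$\log N\le w+2+4w\ln(5w)\log(4w)\le17\,t\log^2t\le\log n,$$
a contradiction. The second statement follows because $\log t\le\log\log n$ in the given range.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:all} and Corollary \ref{cor:order}}

The halving step in part (i) is the one used for the separation dimension of complete graphs by Basavaraju et al.\ \cite{Sep}.
Part (ii) pulls back a layered coloring as in \cite{W} along a random family of perfect hash functions, see Fredman and Koml\'os \cite{FK}.

\begin{proof}[Proof of Theorem \ref{thm:all}(i)]
Let $N=n+k+4$ and $L=\lfloor\log(n+4)\rfloor\ge2$. Consider a coloring of $Q_N$ with no blue copy of $A_t$, and take $t-1$ orderings as in Theorem~\ref{thm:dil}.
Fix a $k$-element set $Y\subseteq[N]$. Each ordering determines the set of the first $\lfloor k/2\rfloor$ elements of $Y$.
Since $t-1<L\binom{k}{\lfloor k/2\rfloor}$, some $\lfloor k/2\rfloor$-element set $S\subseteq Y$ arises from at most $L-1$ of the orderings.
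After adding arbitrary orderings if necessary, we have a list of exactly $L-1$ orderings such that every blue vertex $Z$ with $Z\cap Y=S$ is an initial segment of one of them.

We now find two disjoint sets outside $Y$ such that, in each ordering of the list, one set entirely precedes the other.
Choose $2^L\le n+4$ elements outside $Y$, and split them into the first and the second half with respect to the first ordering.
Suppose that the current sets have size $2s$. In the next ordering, take the shortest initial segment containing $s$ elements of one of the two sets.
Keep these $s$ elements, and keep $s$ elements of the other set that lie outside the segment.
After all $L-1$ orderings, we are left with sets $\{a,b\}$ and $\{c,d\}$.

In each ordering of the list, $b$ precedes $c$ or $d$ precedes $a$. So no initial segment contains $a$ and $c$ while avoiding $b$ and $d$.
Consequently, all vertices $Z$ with $Z\cap\big(Y\cup\{a,b,c,d\}\big)=S\cup\{a,c\}$ are red, and they form a copy of $Q_n$.
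\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(ii)]
Let $N=n+k$, $r=\lfloor k/2\rfloor$, and $K=k+r$.
A uniformly random function $[N]\to[K]$ is injective on a given $k$-element set with probability $p=K!/(r!\,K^k)$.
Let $M=\lceil k\ln N/p\rceil$. Since $\binom Nk(1-p)^M<1$, there are $M$ functions such that on every $k$-element set at least one of them is injective.

For each of these functions $\chi$ and each $I\subseteq[K]$ with $|I|\le r$ or $|I|\ge K-r$, color $\chi^{-1}(I)$ blue. Color all other vertices of $Q_N$ red.
By Theorem \ref{thm:scd}, the blue vertices are covered by $M\binom Kr$ chains. Using $k!\ge\sqrt{2\pi k}\,(k/e)^k$ and $k\ln N\ge\ln2$, we obtain
$$M\binom Kr\le(k\ln N+1)\frac{K^k}{k!}\le\frac{k\ln N+1}{\sqrt{2\pi k}}\Big(\frac{3e}{2}\Big)^k\le\sqrt k\,\Big(\frac{3e}{2}\Big)^k\ln N<t.$$
So there is no blue copy of $A_t$.

Assume that there is a red copy of $Q_n$. Take $X$ and $\phi$ as in Lemma \ref{lem:embed}, let $Y=[N]\setminus X$, and choose one of our functions $\chi$ that is injective on $Y$.
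For $S\subseteq Y$, define
$$Z(S)=\begin{cases}\chi^{-1}\big(\chi(S)\big)&\text{if }|S|\le r,\\ [N]\setminus\chi^{-1}\big(\chi(Y\setminus S)\big)&\text{if }|S|>r.\end{cases}$$
In the second case $|Y\setminus S|\le r$, so $Z(S)$ is always blue. Furthermore, $Z(S)\cap Y=S$, and $S\subseteq S'$ implies $Z(S)\subseteq Z(S')$.
The map $S\mapsto\phi\big(Z(S)\cap X\big)\cap Y$ is therefore order-preserving on $\QQ(Y)$, and iterating it from $\varnothing$ leads to a fixed point $S$.
For this $S$, the red vertex $\phi\big(Z(S)\cap X\big)$ equals $(Z(S)\cap X)\cup S=Z(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Let $x=t/\log n$. We have $\lfloor\log(n+4)\rfloor\ge\frac12\log n$ and $\binom{k}{\lfloor k/2\rfloor}\ge2^k/(k+1)$.
So Theorem \ref{thm:all}(i) applies whenever $2^k\ge2(k+1)x$. This allows $k=O(1)$ for bounded $x$, and $k=(1+o(1))\log x$ as $x\to\infty$.

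Since $\ln(n+k)\le(k+1)\log n$, Theorem \ref{thm:all}(ii) applies whenever $\sqrt k\,(k+1)(3e/2)^k<x$.
This allows $k=(1-o(1))\log x/\log(3e/2)$, and $1/\log(3e/2)>0.493$.
For bounded $x$ we use $R(A_t,Q_n)\ge n+1$, which is shown by the coloring of $Q_n$ with a single blue vertex.
\end{proof}

\section{Proofs of Theorems \ref{thm:height} and \ref{thm:chains}}\label{sec:chains}

\begin{proof}[Proof of Theorem \ref{thm:height}]
It suffices to consider $P=\ell\cdot C_h$ with $\ell\ge2$. Let $N=n+2h+1$, and consider a coloring of $Q_N$ with no red copy of $Q_n$.
Fix $2h-2$ distinct elements $y_2,\dots,y_{2h-1}$, and let $V$ be the set of the remaining elements of $[N]$.

For each triple $p<q<r$ in $V$, apply Lemma \ref{lem:chain} with $y_1=q$, $y_{2h}=p$, and $y_{2h+1}=r$, and fix a resulting blue chain $Z_0\subset\dots\subset Z_{2h+1}$.
We call $Z_1,\dots,Z_h$ the \textit{lower chain}, $Z_h,\dots,Z_{2h-1}$ the \textit{upper chain}, and $Z_h$ the \textit{center} of the triple.
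All vertices of the lower chain contain $q$, and all vertices of the upper chain avoid $p$ and $r$.

Assign to each set $\{z_0<z_1<z_2<z_3\}\subseteq V$ the set of indices $g$ for which $z_g$ lies in the center of the other three elements.
If $n$ is large, Ramsey's theorem gives $H\subseteq V$ of size $3\ell$ whose $4$-element subsets are all assigned the same set $\Gamma\subseteq\{0,1,2,3\}$.
So for a triple in $H$ and a fourth element $z\in H$, the center of the triple contains $z$ if and only if the number of elements of the triple below $z$ is in $\Gamma$.
\\

\textbf{Case 1:} $\{0,1\}\subseteq\Gamma$ or $\{2,3\}\subseteq\Gamma$.\smallskip\\
Suppose that $\{0,1\}\subseteq\Gamma$. Choose $p_1<\dots<p_\ell<q<r$ in $H$, and consider the upper chains of the triples $(p_j,q,r)$.
For $i\neq j$, the element $p_i$ lies in the center of the $j$th triple. It therefore lies in every vertex of the $j$th chain, but in no vertex of the $i$th chain.
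So the $\ell$ chains are parallel. If $\{2,3\}\subseteq\Gamma$, we argue in the same way with $p<q<r_1<\dots<r_\ell$.
\\

\textbf{Case 2:} There are $g\in\{0,1\}$ and $g'\in\{2,3\}$ outside $\Gamma$.\smallskip\\
Write $H=\{x_1<\dots<x_{3\ell}\}$. For $j\in[\ell]$, let
$$q_j=x_{3j-1},\qquad p_j=\begin{cases}x_{3j-2}&\text{if }g=0,\\x_1&\text{if }g=1,\end{cases}\qquad r_j=\begin{cases}x_{3\ell}&\text{if }g'=2,\\x_{3j}&\text{if }g'=3.\end{cases}$$
The number of elements of $\{p_j,q_j,r_j\}$ below $q_i$ is $g$ for $i<j$, and $g'$ for $i>j$.
Hence, for $i\ne j$, the element $q_i$ lies in no vertex of the $j$th lower chain, while it lies in every vertex of the $i$th lower chain. So these $\ell$ chains are parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}(i) and (ii)]
In view of Theorems \ref{thm:walzer} and \ref{thm:height}, it is enough to show that for every $n$,
$$R(\ell\cdot C_h,Q_n)\ge n+\min\{h-1+\alpha(\ell),\,2h\}.$$
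Let $s=\min\{\alpha(\ell)-1,h\}$ and $N=n+h-1+s$. Choose $u,v\in\{0,\dots,h-1\}$ with $u+v=h+s-2$.
Color layers $0,\dots,u$ and $N-v,\dots,N$ of $Q_N$ blue, and color the other $n$ layers red. There is no red chain on $n+1$ vertices, so there is no red copy of $Q_n$.

Assume that there is a blue copy of $\ell\cdot C_h$. It contains neither $\varnothing$ nor $[N]$.
Thus each of its chains has at most $h-1$ vertices in the lower blue layers, and at most $h-1$ in the upper ones.
So the minimum $A$ of the chain lies in a lower layer and its maximum $B$ lies in an upper layer, and
$$h\le(u-|A|+1)+(v-|[N]\setminus B|+1).$$
This means that $|A|+|[N]\setminus B|\le s$. Theorem \ref{thm:bol} now gives $\ell\le\binom{s}{\lfloor s/2\rfloor}$, contradicting $s<\alpha(\ell)$.
\end{proof}

To gain one more dimension we need a coloring that is not layered. Its middle part generalizes the coloring by initial and final segments which shows $R(A_3,Q_n)\ge n+3$ in \cite{W}.

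\begin{proof}[Proof of Theorem \ref{thm:chains}(iii)]
The upper bound is Theorem \ref{thm:height}. For the lower bound we color $Q_N$, where $N=n+2h$ and $n$ is large.

Let $W=4h+1$. Choose distinct elements $p_{uv}\in[N]$, one for each ordered pair of distinct $u,v\in[W]$. Choose also disjoint sets $T_1,\dots,T_W\subseteq[N]$ of size $\lfloor N/(2W)\rfloor$ which avoid these elements. Put
$$P_u=\{p_{uv}:v\ne u\},\qquad R_u=T_u\cup P_u\cup\{p_{vu}:v\ne u\}.$$
Every element lies in at most two of the sets $R_u$. So every $2h$-element set is disjoint from some $R_u$.

Fix $u\in[W]$, and write $V=[N]\setminus R_u$ and $\Omega=V\cup T_u$.
Partition $V$ into $m\le\lceil N/(8W)\rceil$ blocks $V_1,\dots,V_m$, each of size at most $8W$.
Select distinct elements $a_1,\dots,a_m,b_1,\dots,b_m\in T_u$, and let $D$ be the rest of $T_u$. Note that $|D|\ge N/(4W)-3$.
A \textit{label} is a triple $(\prec,i,E)$, where $\prec$ is the natural or the reverse ordering of $[m]$, $i\in[m]$, and $E\subseteq V$ has size at most $2h$.
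The number of labels is polynomial in $N$, so we can assign distinct sets $D_{\prec,i,E}\subseteq D$ of size $\lfloor|D|/2\rfloor$ to them.

Let $\cF_u$ consist of $\varnothing$, $\Omega$, and the following subsets of $\Omega$.
\begin{itemize}
\item \textit{Low sets:} $S\cup\{a_i\}$, where $i\in[m]$, $S\subseteq V$, $|S|\le h-1$, and $S\cap V_i\ne\varnothing$.
\item \textit{High sets:} $\Omega\setminus(S\cup\{b_i\})$, for the same pairs $(S,i)$.
\item \textit{Middle sets:} for each label $(\prec,i,E)$, the set
$$\Big(E\,\triangle\bigcup_{j\preceq i}V_j\Big)\cup\{a_j:j\preceq i\}\cup\{b_j:j\prec i\}\cup D_{\prec,i,E}.$$
\end{itemize}
Color $F\cup P_u$ blue for all $u\in[W]$ and $F\in\cF_u$, and color all other vertices red.
\\

\textbf{Claim 1:} There is no red copy of $Q_n$.\\
\textit{Proof of Claim 1:}
Assume otherwise. Take $X$ and $\phi$ as in Lemma \ref{lem:embed}, and let $Y=[N]\setminus X$. Choose $u$ with $R_u\cap Y=\varnothing$, so that $Y\subseteq V$.
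For $A\subseteq\Omega$, define
$$\psi(A)=\phi\big((A\setminus Y)\cup P_u\big)\cap Y.$$
The map $\psi$ is order-preserving and depends only on $A\setminus Y$. As the image of $\phi$ is red,
\begin{equation}\label{eq:psi}
\psi(F)\ne F\cap Y\qquad\text{for every }F\in\cF_u.
\end{equation}

By \eqref{eq:psi} there is some $y\in\psi(\varnothing)$, say with $y\in V_i$. The set $S=\psi(\{a_i\})$ contains $y$.
If $|S|\le h-1$, then $S\cup\{a_i\}$ is a low set violating \eqref{eq:psi}. Hence $|S|\ge h$.
In the same way there is some $y'\in Y\setminus\psi(\Omega)$, say with $y'\in V_{i'}$, and the high sets show that $\psi(\Omega\setminus\{b_{i'}\})$ misses at least $h$ elements of $Y$.
Since $|Y|=2h$ and $\psi$ is order-preserving, $\psi(A)=S$ for every $A\subseteq\Omega$ with $a_i\in A$ and $b_{i'}\notin A$.

Choose $\prec$ with $i\preceq i'$. Choose $E\subseteq Y$ such that the middle set $F$ with label $(\prec,i,E)$ satisfies $F\cap Y=S$.
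Then $a_i\in F$ and $b_{i'}\notin F$, so $\psi(F)=S$. This contradicts \eqref{eq:psi}.
\\

\textbf{Claim 2:} Each $\cF_u$ contains at most $49\cdot2^h$ parallel copies of $C_h$.\\
\textit{Proof of Claim 2:}
Consider at least two parallel copies of $C_h$ in $\cF_u$. None of them contains $\varnothing$ or $\Omega$.
Comparing intersections with $D$ shows that each chain consists of some low sets, then at most one middle set, then some high sets.
A chain has at most $h-1$ low sets and at most $h-1$ high sets. So there are three types of chains.

First, suppose that a chain has minimum $S\cup\{a_i\}$ and maximum $\Omega\setminus(S'\cup\{b_{i'}\})$.
Then $h\le(h-|S|)+1+(h-|S'|)$, that is, $|S|+|S'|\le h+1$. By Theorem \ref{thm:bol} with $s=h+3$, there are at most $2^{h+3}$ such chains.

Second, suppose that a chain has no high set. Then it consists of $h-1$ low sets and a middle set, say with label $(\prec,i,E)$.
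Its minimum is $\{y,a_j\}$, where $y\in V_j$ and $j\preceq i$. Distinct chains have distinct elements $y$.
Among the chains of this type with a given ordering $\prec$, take one whose index $i$ is $\prec$-largest, and let $F$ be its middle set.
For each of the others, the minimum $\{y,a_j\}$ has $j\preceq i$, so $a_j\in F$. As the chains are parallel, $y\notin F$, which forces $y\in E$.
So there are at most $2h+1$ such chains for each ordering.

Third, suppose that a chain has no low set. Then it consists of a middle set, say with label $(\prec,i,E)$, and $h-1$ high sets.
Its maximum is $\Omega\setminus\{y,b_j\}$, where $y\in V_j$ and $i\preceq j$.
For a given ordering $\prec$, take such a chain whose index $i$ is $\prec$-smallest, and let $F$ be its middle set.
For each of the others we have $b_j\notin F$, hence $y\in F$, and therefore $y\in V_i\cup E$.
So there are at most $8W+2h+1$ such chains for each ordering.

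In total there are at most $2^{h+3}+72h+20\le49\cdot2^h$ chains, where we use $h\ge2$. This proves the claim.
\\

For $u\ne v$, the element $p_{uv}$ lies in every blue vertex arising from $\cF_u$ and in none arising from $\cF_v$. So every blue chain arises from a single family.
By Claim 2, the number of parallel blue copies of $C_h$ is at most $49\cdot2^h(4h+1)<2^{h+8}h\le\ell$.
Together with Claim 1, this gives $R(\ell\cdot C_h,Q_n)>n+2h$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems \ref{thm:exact} and \ref{thm:all} locate the last $t$ with $R(A_t,Q_n)=n+3$ only up to a factor $O\big((\log\log n)^2\big)$. We were not able to remove this factor.
A bound $N\le2^{O(w)}$ in Lemma \ref{lem:links} would prove the following.

\begin{conjecture}
There is a constant $c>0$ such that $R(A_t,Q_n)=n+3$ for $3\le t\le c\log n$.
\end{conjecture}

The two constants in Corollary \ref{cor:order} differ by a factor slightly larger than $2$.
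The upper constant is the right one when $\log t$ is much larger than $n$, since trivially $R(A_t,Q_n)\ge\log t$. We do not know the right constant when $t$ is polynomial in $n$.

For $\ell\cdot C_h$, Theorem \ref{thm:chains} leaves two possible values when $\binom{h+1}{\lfloor (h+1)/2\rfloor}<\ell<2^{h+8}h$.
For chains of unequal lengths, Theorem \ref{thm:height} is the best possible bound in terms of the height alone, but a general exact formula remains open.

\end{document}
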